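\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}^{+}}
\newcommand{\T}{\mathsf{T}}

\title{A spectral Tur\'an theorem for all positive eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the adjacency eigenvalues of a graph $G$, and let $w_\ell(G)$ count its walks on $\ell$ vertices. Nikiforov (2006) proved that $\lambda_1^\ell\le(1-\frac1r)w_\ell(G)$ when $G$ is $K_{r+1}$-free, and Li (2026) carried this bound over to color-critical forbidden graphs. For $\ell=2$, the recently proved Bollob\'as--Nikiforov conjecture allows one to add $\lambda_2^2$ on the left, but the whole positive spectrum cannot be added.

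We show that this obstruction disappears for longer walks. For every $r\ge2$ and $\ell\ge4$, every $K_{r+1}$-free graph satisfies
\[
 \sum_{\lambda_i>0}\lambda_i^\ell\le\Bigl(1-\frac1r\Bigr)w_\ell(G),
\]
and we determine all cases of equality. The same exact bound holds when $K_{r+1}$ is replaced by any color-critical graph $F$ with $\chi(F)=r+1\ge4$, provided that the sum runs over the eigenvalues above a constant $\lambda_0(F)$. As a consequence, the Bollob\'as--Nikiforov inequality extends to every $\ell\ge2$. The proofs rest on a matrix inequality, valid for all graphs, that bounds the entire positive spectrum by the Caro--Wei sums of the neighborhoods.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with $n$ vertices and $m$ edges, and let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of its adjacency matrix $A$. The number of walks on $\ell$ vertices is $w_\ell(G)=\one^\T A^{\ell-1}\one$. In 2006, Nikiforov \cite{Nik06} proved that every $K_{r+1}$-free graph satisfies
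\begin{equation}\label{eq:nik}
 \lambda_1^\ell\le\Bigl(1-\frac1r\Bigr)w_\ell(G)\qquad\text{for every }\ell\ge1.
\end{equation}
The case $\ell=1$ is due to Wilf \cite{Wilf}, and the case $\ell=2$ is Nikiforov's earlier edge-spectral theorem \cite{Nik02}. Either one implies $m\le(1-\frac1r)n^2/2$.

Much recent work has refined the right-hand side of \eqref{eq:nik} or relaxed its hypothesis. Chao and Yu \cite{CY} replaced walks by homomorphisms from any tree, and Liu, Sun, Wang and Wu \cite{LSWW} localized the clique number. A graph $F$ is \emph{color-critical} if the deletion of some edge lowers $\chi(F)$. Li, Liu and Zhang \cite{LLZ} proved the case $\ell=2$ for large $F$-free graphs, where $F$ is color-critical and $\chi(F)=r+1\ge4$. Li \cite{Li} then obtained every $\ell$, by combining an entropy argument for the Perron vector with a weighted Tur\'an theorem.

All of these results involve only $\lambda_1$. On a disjoint union of $k$ equal Tur\'an graphs, they lose a factor $k$. It is natural to ask how much of the remaining spectrum fits into the same bound. Write
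\[
 \En_\ell(G):=\sum_{\lambda_i>0}\lambda_i^\ell
\]
for the \emph{positive $\ell$-energy} of $G$. In 2007, Bollob\'as and Nikiforov \cite{BN} conjectured that every non-complete $K_{r+1}$-free graph satisfies
\begin{equation}\label{eq:BN}
 \lambda_1^2+\lambda_2^2\le\Bigl(1-\frac1r\Bigr)2m .
\end{equation}
Lin, Ning and Wu \cite{LNW} settled the triangle-free case and Zhang \cite{Zh} the regular case. The full conjecture was proved in 2026 by Coutinho, Liu, Spier, Tang and Zhang \cite{CLSTZ}; see \cite{ZY} for the equality cases.

For $r$-colorable graphs, Ando and Lin \cite{AL} showed that the left side of \eqref{eq:BN} can be replaced by $\En_2(G)$, and Elphick, Tang and Zhang \cite{ETZ} related the other positive energies to the chromatic number. With only a clique forbidden, this replacement is impossible: the $7$-cycle has $\En_2>7.1$ and $m=7$. Accordingly, the extension of \eqref{eq:BN} proposed by Elphick, Linz and Wocjan \cite{ELW} keeps at most $\omega(G)$ eigenvalues, where $\omega(G)$ is the clique number. Liu, Tang and Zhang \cite{LTZ} kept all positive eigenvalues by passing from the size to the order, and proved that $\sqrt{\En_2(G)}\le(1-\frac1r)n$.

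\subsection{The Tur\'an theorem for the positive spectrum}

Our main result says that, from $\ell=4$ on, all positive eigenvalues fit into \eqref{eq:nik} at no cost.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $\ell\ge4$ be integers. Every $K_{r+1}$-free graph $G$ satisfies
\begin{equation}\label{eq:main}
 \En_\ell(G)\le\Bigl(1-\frac1r\Bigr)w_\ell(G).
\end{equation}
Equality holds if and only if every component containing an edge is a regular complete $r$-partite graph or, when $r=2$ and $\ell$ is even, any complete bipartite graph.
\end{theorem}

\begin{remark}
The bound \eqref{eq:main} fails for $\ell=1$, since $\En_1(C_5)=1+\sqrt5>\frac52$, and it fails for $\ell=2$ because of $C_7$. For $\ell=3$ we prove it when $r=2$ (Proposition \ref{prop:three}). The case $\ell=3$, $r\ge3$ is left open.
\end{remark}

Together with the weighted form of \eqref{eq:BN}, Theorem \ref{thm:main} yields the Bollob\'as--Nikiforov inequality for walks.

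\begin{corollary}\label{cor:BN}
If $G$ is a non-complete $K_{r+1}$-free graph, then $\lambda_1^\ell+\lambda_2^\ell\le(1-\frac1r)w_\ell(G)$ for every integer $\ell\ge2$.
\end{corollary}

\subsection{Color-critical forbidden graphs}

For $\chi(F)\ge4$ and $\ell\ge4$, the next theorem extends the main result of Li \cite{Li} from the spectral radius to all large eigenvalues.

\begin{theorem}\label{thm:critical}
For every color-critical graph $F$ with $\chi(F)=r+1\ge4$, there is $\lambda_0=\lambda_0(F)>0$ such that every $F$-free graph $G$ satisfies
\[
 \sum_{\lambda_i\ge\lambda_0}\lambda_i^\ell\le\Bigl(1-\frac1r\Bigr)w_\ell(G)
 \qquad\text{for every integer }\ell\ge4 .
\]
Equality holds if and only if every component containing an edge is a regular complete $r$-partite graph of degree at least $\lambda_0$.
\end{theorem}

\begin{remark}
The threshold has to be imposed on each eigenvalue in the sum. If $F$ is connected and $F\ne K_{r+1}$, then the disjoint union of $K_{r+1}$ and a regular complete $r$-partite graph is $F$-free. It violates \eqref{eq:main}, however large $\lambda_1$ may be.
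\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Eigenvalues & $K_{r+1}$-free, $\ell=2$ & $K_{r+1}$-free, $\ell\ge4$ & $F$-free, $\ell\ge4$\\
\midrule
the largest & \cite{Nik02} & \cite{Nik06} & \cite{Li}\\
the two largest & \cite{CLSTZ} & Corollary \ref{cor:BN} & Theorem \ref{thm:critical}\\
all positive & false & Theorem \ref{thm:main} & Theorem \ref{thm:critical}\\
\bottomrule
\end{tabular}
\caption{Sums of $\ell$-th powers of eigenvalues bounded by $(1-\frac1r)w_\ell$. In the last column, $F$ is color-critical, $\chi(F)=r+1\ge4$, and only eigenvalues at least $\lambda_0(F)$ are counted.}
\end{table}

\subsection{A bridge from the spectrum to the neighborhoods}

As in \cite{Li}, we separate the spectral part of the argument from the extremal part. For a non-isolated vertex $u$, define the \emph{Caro--Wei sum} of its neighborhood by
\[
 \kappa(u):=\sum_{v\in N(u)}\frac1{|N(u)\setminus N(v)|}.
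\]
The Caro--Wei theorem gives $1\le\kappa(u)\le\omega(G)-1$. Hence the following inequality, which assumes no forbidden subgraph, implies \eqref{eq:main}.

\begin{theorem}\label{thm:bridge}
Let $G$ be a graph with at least one edge, and let $\ell\ge4$ be an integer. Then
\[
 \En_\ell(G)\le\Bigl(1-\frac1{1+\bar\kappa}\Bigr)w_\ell(G),
\]
where $\bar\kappa$ is the weighted average of the numbers $\kappa(u)$ given in \eqref{eq:kbar}. For even $\ell$, it is the mean of $\kappa(v_2)$ over all walks $(v_1,\dots,v_\ell)$.
\end{theorem}

\subsection{Proof overview and organization}

The entropy method of \cite{CY,Li} needs a nonnegative eigenvector, so we use a different tool. In a $d$-regular complete $r$-partite graph, the matrix $(r-1)A^2+dA$ has constant entries. It retains the top eigenvalue and annihilates the negative ones. In a general graph we replace $d$ by a local scale $\tau_u$, chosen by the Schur test so that the resulting matrix $M$ is large on \emph{every} eigenvector with a positive eigenvalue.

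We then estimate a weighted Frobenius norm of $M$. The weight of an entry is the harmonic mean of two walk counts. With this choice, every term in the expansion is controlled by walks on $\ell$ vertices, rather than by homomorphisms from other trees. The estimate splits into one term per vertex, and completing a square turns that term into a Caro--Wei sum. For color-critical $F$, we prove the same inequality at each vertex of large scale by a stability argument in its neighborhood.

\medskip\noindent\textbf{Organization.}
Section \ref{sec:prelim} collects the tools, and Section \ref{sec:bridge} proves the matrix inequality. Theorems \ref{thm:main} and \ref{thm:bridge} are proved in Section \ref{sec:main}, and Theorem \ref{thm:critical} in Section \ref{sec:critical}. Section \ref{sec:app} gives applications, and Section \ref{sec:end} lists open problems.

\medskip\noindent\textbf{Notation.}
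Isolated vertices affect neither the positive eigenvalues nor $w_\ell$ for $\ell\ge2$, so in all proofs we assume that $G$ has none. We write $V=V(G)$ and $d_u=|N(u)|$. Products, quotients and roots of vectors are taken entrywise. Put $a_j:=A^j\one$. These vectors are positive, and $\langle a_i,a_j\rangle=w_{i+j+1}(G)$. Sums over $u,v$ run over all ordered pairs, including $u=v$. The complete $r$-partite graph with parts of size $t$ is $K_r[t]$, and $K_r^+[t]$ is obtained from it by adding one edge.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tools from extremal graph theory}

\begin{theorem}[Caro \cite{Caro}, Wei \cite{Wei}]\label{thm:CW}
Every graph $H$ on $k$ vertices satisfies $\sum_{v}1/(k-d_H(v))\le\omega(H)$.
\end{theorem}

The remaining tools of this subsection are used only in Section \ref{sec:critical}. For a probability vector $p$ on $V(H)$, put $\Phi_H(p):=2\sum_{vv'\in E(H)}p_vp_{v'}$.

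\begin{theorem}[Li {\cite[Theorems 1.7 and 5.2]{Li}}]\label{thm:weighted}
Let $J$ be a graph with $\chi(J)=q+1\ge3$, and let $\varepsilon>0$. There are $\eta,\delta>0$ such that the following holds for every $J$-free graph $H$ and every probability vector $p$ on $V(H)$ with $\|p\|_\infty\le\eta$.
\begin{itemize}
\item[\rm(a)] $\Phi_H(p)\le1-\frac1q+\varepsilon$.
\item[\rm(b)] If $\Phi_H(p)\ge1-\frac1q-\delta$, then $V(H)$ has a partition $U_1,\dots,U_q$ such that $|p(U_i)-\frac1q|\le\varepsilon$ for all $i$, and the sum of $p_vp_{v'}$ over the non-adjacent pairs lying in different parts is at most $\varepsilon$.
\end{itemize}
\end{theorem}

\begin{theorem}[Li {\cite[Theorem 1.1]{Li}}]\label{thm:Li}
Let $F$ be color-critical with $\chi(F)=r+1\ge4$. There is $\lambda_*(F)$ such that every connected $F$-free graph with $\lambda_1\ge\lambda_*(F)$ satisfies \eqref{eq:nik}, with equality only if it is a regular complete $r$-partite graph.
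\end{theorem}

We use Theorem \ref{thm:Li} only to identify the extremal graphs in Theorem \ref{thm:critical}.

\subsection{The Schur test}

Part (a) of the next lemma is the classical Schur test. Part (b) is the form that applies to eigenvectors of arbitrary sign.

\begin{lemma}\label{lem:schur}
Let $k\ge0$ be an integer, let $g$ be a positive vector, and put $s:=(A^{2k}g)/g$.
\begin{itemize}
\item[\rm(a)] $\|A^kz\|^2\le\sum_vs_vz_v^2$ for every real vector $z$.
\item[\rm(b)] Let $\lambda>0$, and let $y$ be a unit vector in the span of the eigenvectors with $|\lambda_i|\ge\lambda$. Then $\sum_vy_v^2/s_v\le\lambda^{-2k}$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $C=A^{2k}$ is symmetric and entrywise nonnegative, and $2z_uz_v\le z_u^2g_v/g_u+z_v^2g_u/g_v$. Multiplying by $C_{uv}$ and summing gives (a).

For (b), note that $C-\lambda^{2k}yy^\T$ is positive semidefinite. Put $z=y/s$ and $\Sigma=\sum_vy_v^2/s_v=\langle z,y\rangle$. Then (a) gives $\lambda^{2k}\Sigma^2\le z^\T Cz\le\sum_vs_vz_v^2=\Sigma$.
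\end{proof}

\section{The matrix bridge}\label{sec:bridge}

\subsection{Weights that count the tail of a walk}

The length $\ell$ enters the argument only through the following weights.

\begin{lemma}\label{lem:tail}
For every integer $\ell\ge4$, there is a positive vector $\varphi$ on $V$ such that
\begin{itemize}
\item[\rm(i)] $\sum_vy_v^2/\varphi_v\le\lambda^{4-\ell}$ for every unit eigenvector $y$ with eigenvalue $\lambda>0$;
\item[\rm(ii)] $\langle a_3,\varphi\rangle\le w_\ell(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case 1: $\ell$ is even.} Take $\varphi=a_{\ell-4}$. Then (i) is Lemma \ref{lem:schur}(b) with $g=\one$, and (ii) is an equality.

\emph{Case 2: $\ell=5$.} Take $\varphi=\sqrt{a_2}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:schur}(b),
\[
 \sum_v\frac{y_v^2}{\varphi_v}\le\Bigl(\sum_v\frac{y_v^2}{a_2(v)}\Bigr)^{1/2}\le\lambda^{-1}.
\]
Lemma \ref{lem:schur}(a) gives $\|A\varphi\|^2\le\sum_va_2(v)\varphi_v^2=\|a_2\|^2$. Hence $\langle a_3,\varphi\rangle=\langle a_2,A\varphi\rangle\le\|a_2\|^2=w_5(G)$.

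\emph{Case 3: $\ell\ge7$ is odd.} Put $s=(A^{\ell-7}a_3)/a_3=a_{\ell-4}/a_3$ and $s'=A^{\ell-1}\one=a_{\ell-1}$, and take $\varphi=\sqrt{ss'}$. Both $\ell-7$ and $\ell-1$ are even, so Lemma \ref{lem:schur}(b) gives
\[
 \sum_v\frac{y_v^2}{\varphi_v}\le\Bigl(\sum_v\frac{y_v^2}{s_v}\Bigr)^{1/2}\Bigl(\sum_v\frac{y_v^2}{s'_v}\Bigr)^{1/2}\le\lambda^{(7-\ell)/2}\lambda^{(1-\ell)/2}=\lambda^{4-\ell}.
\]
Moreover,
\[
 \langle a_3,\varphi\rangle=\sum_v\sqrt{a_3(v)\,a_{\ell-4}(v)\,a_{\ell-1}(v)}\le\langle a_3,a_{\ell-4}\rangle^{1/2}\langle\one,a_{\ell-1}\rangle^{1/2}=w_\ell(G).\qedhere
\]
\end{proof}

\subsection{From eigenvalues to vertices}\label{sec:def}

Fix a real number $q\ge1$; in the Tur\'an theorems we take $q=r-1$. For a positive vector $\varphi$ and $u,v\in V$, define
\begin{align*}
 c_{uv}&:=|N(u)\cap N(v)|=(A^2)_{uv}, & h_{uv}&:=d_u-c_{uv},\\
 b_u&:=\sum_v\varphi_vc_{uv}=(A^2\varphi)_u, & \tau_u&:=\sqrt{b_u/\varphi_u},\\
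 \rho_{uv}&:=\frac{2\varphi_u\varphi_v}{\varphi_u+\varphi_v}, & e_{uv}&:=\frac{\varphi_u+\varphi_v}2-\rho_{uv}=\frac{(\varphi_u-\varphi_v)^2}{2(\varphi_u+\varphi_v)} .
\end{align*}
We call $\tau_u$ the \emph{scale} of $u$. Next, put
\[
 \delta_{uv}:=\varphi_vc_{uv}h_{uv}+e_{uv}c_{uv}^2\ge0,\qquad
 \psi_{uv}:=q^2\delta_{uv}-2q\tau_u\rho_{uv}c_{uv},
\]
and define the \emph{reserve} $R_u$ of the vertex $u$ by
\begin{equation}\label{eq:R}
 R_u:=\Out_u+\sum_{v\in N(u)}\psi_{uv}+(q-1)d_ub_u,\qquad\text{where}\quad\Out_u:=q^2\sum_{v\notin N(u)}\delta_{uv}.
\end{equation}

\begin{proposition}\label{prop:key}
Let $\ell\ge4$, let $\varphi$ be as in Lemma \ref{lem:tail}, and let $\tau_0\ge0$. Put $U:=\{u:\tau_u\ge\tau_0\}$, and let $P$ be the sum of $\lambda_i^\ell$ over the positive eigenvalues with $\lambda_i\ge2\tau_0$. Then
\[
 (q+1)^2\Bigl(\frac q{q+1}\,w_\ell(G)-P\Bigr)\ \ge\ \sum_{u\in U}R_u+(q-1)\sum_{u\notin U}d_ub_u .
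\]
\end{proposition}

\begin{proof}
Put $\tau'_u=\tau_u$ for $u\in U$, and $\tau'_u=0$ otherwise. Let $S=\diag(\tau'_u)$ and
\[
 M:=qA^2+\tfrac12(SA+AS).
\]

\emph{Step 1. The matrix $M$ is large on each eigenvector counted in $P$.}
Let $y$ be a unit eigenvector with a positive eigenvalue $\lambda\ge2\tau_0$. For every vertex $u$ we have
\begin{equation}\label{eq:tangent}
 \tau'_u\ge\frac{3\lambda}2-\frac{\lambda^3}{2\tau_u^2}.
\end{equation}
For $u\in U$, this is the AM--GM inequality for the numbers $\tau_u$, $\tau_u$ and $\lambda^3/\tau_u^2$. For $u\notin U$, the right side is negative because $\tau_u<\lambda/2$.

Since $\tau^2=(A^2\varphi)/\varphi$, Lemma \ref{lem:schur}(b) gives $\sum_uy_u^2/\tau_u^2\le\lambda^{-2}$. Multiplying \eqref{eq:tangent} by $y_u^2$ and summing, we get $y^\T Sy\ge\lambda$. Therefore
\begin{equation}\label{eq:lower}
 y^\T My=q\lambda^2+\lambda\,y^\T Sy\ge(q+1)\lambda^2 .
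\end{equation}

\emph{Step 2. A weighted Frobenius norm.}
Let $y_i$ be orthonormal eigenvectors for the eigenvalues counted in $P$, and put $Z:=\sum_i\lambda_i^{\ell-2}y_iy_i^\T$. By \eqref{eq:lower}, we have $\sum_{u,v}M_{uv}Z_{uv}\ge(q+1)P$. Now $1/\rho_{uv}=\frac12(1/\varphi_u+1/\varphi_v)$ and $Z$ is symmetric, so Lemma \ref{lem:tail}(i) gives
\[
 \sum_{u,v}\frac{Z_{uv}^2}{\rho_{uv}}=\sum_u\frac{(Z^2)_{uu}}{\varphi_u}=\sum_i\lambda_i^{2\ell-4}\sum_u\frac{y_i(u)^2}{\varphi_u}\le P .
\]
The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:frob}
 (q+1)^2P\le\sum_{u,v}\rho_{uv}M_{uv}^2 .
\end{equation}

\emph{Step 3. Expanding the norm.}
Put $W:=\sum_ud_ub_u$. By Lemma \ref{lem:tail}(ii), we have $W=\langle a_1,A^2\varphi\rangle=\langle a_3,\varphi\rangle\le w_\ell(G)$. Since $M_{uv}=qc_{uv}+\frac12(\tau'_u+\tau'_v)A_{uv}$, the right side of \eqref{eq:frob} equals
\begin{equation}\label{eq:three}
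 q^2\sum_{u,v}\rho_{uv}c_{uv}^2+2q\sum_{u\in U}\tau_u\sum_{v\in N(u)}\rho_{uv}c_{uv}+\sum_{u,v}A_{uv}\,\rho_{uv}\Bigl(\frac{\tau'_u+\tau'_v}2\Bigr)^2 .
\end{equation}
For the first sum, the symmetry of $c_{uv}$ and the identity $c_{uv}=d_u-h_{uv}$ give
\[
 \sum_{u,v}\rho_{uv}c_{uv}^2=\sum_{u,v}(\varphi_v-e_{uv})c_{uv}^2=W-\sum_{u,v}\delta_{uv}.
\]
For the third sum, the Cauchy--Schwarz inequality gives
\[
 (\tau'_u+\tau'_v)^2\le\Bigl(\sqrt{\frac{b_u}{\varphi_u}}+\sqrt{\frac{b_v}{\varphi_v}}\Bigr)^2\le(b_u+b_v)\Bigl(\frac1{\varphi_u}+\frac1{\varphi_v}\Bigr)=\frac{2(b_u+b_v)}{\rho_{uv}} .
\]
So the third sum is at most $\sum_{u,v}A_{uv}\frac{b_u+b_v}2=W$. Since $q(q+1)-(q^2+1)=q-1$, we obtain from \eqref{eq:frob} and \eqref{eq:three} that
\[
 q(q+1)W-(q+1)^2P\ge q^2\sum_{u,v}\delta_{uv}+(q-1)W-2q\sum_{u\in U}\tau_u\sum_{v\in N(u)}\rho_{uv}c_{uv}.
\]
Group the right side according to $u$, and discard the nonnegative terms $\delta_{uv}$ with $u\notin U$. Together with $W\le w_\ell(G)$, this proves the proposition.
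\end{proof}

\subsection{Completing the square}

If $v\in N(u)$, then $v\in N(u)\setminus N(v)$, so $h_{uv}\ge1$. Note that $\kappa(u)=\sum_{v\in N(u)}1/h_{uv}$.

\begin{lemma}\label{lem:square}
For every positive vector $\varphi$ and every $v\in N(u)$,
\begin{equation}\label{eq:square}
 \psi_{uv}+b_u\frac{c_{uv}}{h_{uv}}\ \ge\ Q_{uv}:=q^2e_{uv}c_{uv}^2+\frac{c_{uv}}{h_{uv}}\bigl(qh_{uv}\sqrt{\varphi_v}-\sqrt{b_u}\bigr)^2\ \ge\ 0 .
\end{equation}
Consequently,
\begin{equation}\label{eq:RCW}
 R_u\ge\Out_u+d_ub_u\bigl(q-\kappa(u)\bigr)+\sum_{v\in N(u)}Q_{uv}.
\end{equation}
\end{lemma}

\begin{proof}
The harmonic mean is at most the geometric mean, so $\tau_u\rho_{uv}\le\tau_u\sqrt{\varphi_u\varphi_v}=\sqrt{b_u\varphi_v}$. Expanding the square now gives \eqref{eq:square}. Sum it over $v\in N(u)$ and use $\sum_{v\in N(u)}c_{uv}/h_{uv}=d_u(\kappa(u)-1)$ to get \eqref{eq:RCW}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:bridge}}\label{sec:main}

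\begin{proof}[Proof of Theorem \ref{thm:bridge}]
Let $\varphi$ be the vector constructed in Lemma \ref{lem:tail}, and set
\begin{equation}\label{eq:kbar}
 \bar\kappa:=\frac{\sum_ud_ub_u\kappa(u)}{\sum_ud_ub_u}\ \ge\ 1 .
\end{equation}
For even $\ell$, the weight $d_ub_u=a_1(u)a_{\ell-2}(u)$ counts the walks on $\ell$ vertices whose second vertex is $u$. Take $q=\bar\kappa$. Then \eqref{eq:RCW} gives $\sum_uR_u\ge0$, and Proposition \ref{prop:key} with $\tau_0=0$ completes the proof.
\end{proof}

Both characterizations of equality use the following observation.

\begin{lemma}\label{lem:rigid}
If $\Out_u=0$ for every $u$, then every component of $G$ is complete multipartite.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be at distance two. Then $c_{uv}>0$ and $\delta_{uv}=\delta_{vu}=0$. Hence $h_{uv}=h_{vu}=0$, that is, $N(u)=N(v)$. In particular, no two vertices are at distance three. So within a component, non-adjacent vertices have the same neighborhood, and non-adjacency is an equivalence relation.
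\end{proof}

A complete multipartite graph with at least two parts has exactly one positive eigenvalue, since its quadratic form is nonpositive on the vectors orthogonal to $\one$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $q=r-1$ and $\tau_0=0$. Each $G[N(u)]$ is $K_r$-free, so Theorem \ref{thm:CW} gives $\kappa(u)\le q$. Thus $R_u\ge0$ by \eqref{eq:RCW}, and Proposition \ref{prop:key} gives \eqref{eq:main}.

\smallskip\noindent\textbf{Equality case.}
If equality holds, then $R_u=0$ for every $u$. By \eqref{eq:RCW}, this forces $\Out_u=0$, $\kappa(u)=q$ and $Q_{uv}=0$ for all $v\in N(u)$. By Lemma \ref{lem:rigid}, each component is complete $k$-partite for some $k$. In such a component, $h_{uv}$ is the size of the part containing $v$ whenever $v\in N(u)$. Hence $\kappa(u)=k-1$, and so $k=r$.

Suppose that $r\ge3$. Then $c_{uv}>0$ on every edge, so $Q_{uv}=0$ gives $\varphi_v=\varphi_u$ and $qh_{uv}=\tau_u$. Thus all parts of the component that avoid $u$ have the same size. As $u$ is arbitrary and $r\ge3$, the component is regular. Conversely, $K_r[s]$ has $\En_\ell=((r-1)s)^\ell$ and $w_\ell=rs((r-1)s)^{\ell-1}$, and both sides of \eqref{eq:main} are additive over components.

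Suppose that $r=2$. We have $\En_\ell(K_{s,t})=(st)^{\ell/2}$. Also $w_\ell(K_{s,t})$ equals $2(st)^{\ell/2}$ for even $\ell$, and $(s+t)(st)^{(\ell-1)/2}$ for odd $\ell$. The characterization follows.
\end{proof}

\section{Proof of the color-critical theorem}\label{sec:critical}

In an $F$-free graph, $\kappa(u)$ may exceed $r-1$. We show that the reserve of a vertex of large scale is nonnegative all the same.

\subsection{An exact bound at one vertex}

\begin{lemma}\label{lem:local}
Let $F$ be color-critical with $\chi(F)=r+1\ge4$, and put $q=r-1$. There is $\tau_0=\tau_0(F)>0$ with the following property. If $G$ is $F$-free, $\varphi$ is any positive vector and $\tau_u\ge\tau_0$, then either $R_u>0$ or $R_u=\Out_u=0$.
\end{lemma}

The first three steps of the proof show that if $R_u\le0$, then $u$ lies in a nearly complete $r$-partite graph. The last step is a cleaning argument in the style of Simonovits \cite{Sim}; compare \cite{LLZ} and \cite[Lemma 6.2]{Li}.

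\begin{proof}
Put $t=|V(F)|$. As $F$ is color-critical, it is a subgraph of $K_r^+[t]$, so every $F$-free graph is $K_r^+[t]$-free. Consider any sequence of triples $(G,\varphi,u)$ with $G$ being $F$-free, $\tau_u\to\infty$ and $R_u\le0$. It suffices to show that eventually $R_u\ge\frac12\Out_u$, because this forces $R_u=\Out_u=0$. All asymptotic notation refers to this sequence, and the implied constants depend only on $F$.

Multiplying $\varphi$ by a constant does not change $\tau_u$, and it multiplies $R_u$ and $\Out_u$ by that constant. So we may assume that $\varphi_u=1$. We drop the index $u$ from the notation of Section \ref{sec:def} and write $L=N(u)$. Thus $d=|L|$ and $b=\tau^2=\sum_v\varphi_vc_v$. The formulas $\rho_v=2\varphi_v/(1+\varphi_v)$ and $e_v=(1-\varphi_v)^2/(2+2\varphi_v)$ give
\begin{equation}\label{eq:elem}
 \rho_v\le\min\{2,\sqrt{\varphi_v}\},\qquad e_v+\varphi_v\ge\tfrac15,\qquad e_v\ge\tfrac18\varphi_v\ \text{ if }\varphi_v\notin[\tfrac12,3].
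\end{equation}

\smallskip
\emph{Step 1. The scale is comparable to the degree.}
Put $\Gamma=\sum_{v\in L}\rho_vc_v$. From $R\le0$ we get
\begin{equation}\label{eq:Gamma}
 (q-1)d\tau^2+q^2\sum_{v\in L}e_vc_v^2\le2q\tau\Gamma .
\end{equation}
Since $\Gamma\le2d^2$ and $q\ge2$, we have $\tau\le8d$. In particular, $d\to\infty$. By \eqref{eq:elem} and the Cauchy--Schwarz inequality,
\[
 \Gamma\le\tau\Bigl(\sum_{v\in L}c_v\Bigr)^{1/2}\le\tau d .
\]
So \eqref{eq:Gamma} gives both $\sum_{v\in L}c_v\ge d^2/16$ and $\sum_{v\in L}e_vc_v^2\le d\tau^2$. Also $\sum_{v\in L}\varphi_vc_v^2\le d\tau^2$. Hence
\[
 \frac{d^3}{256}\le\sum_{v\in L}c_v^2\le5\sum_{v\in L}(e_v+\varphi_v)c_v^2\le10d\tau^2 ,
\]
and we conclude that $d/51\le\tau\le8d$.

\smallskip
\emph{Step 2. The neighborhood is nearly complete $q$-partite.}
Put $\varepsilon_0=1/(204q+2)$. For $v\in L$, define
\[
 p_v:=\frac1{\max\{h_v,\varepsilon_0d\}},\qquad s_v:=\psi_v+\tau^2(dp_v-1).
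\]
If $h_v\ge\varepsilon_0d$, then $dp_v-1=c_v/h_v$, so $s_v\ge Q_v\ge0$ by \eqref{eq:square}. If $h_v<\varepsilon_0d$, then $\psi_v\ge-4q\tau d\ge-204q\tau^2$, so $s_v\ge\tau^2$. With $\sigma:=\sum_{v\in L}p_v$, the definition \eqref{eq:R} becomes
\begin{equation}\label{eq:Rs}
 R=\Out+\sum_{v\in L}s_v+d\tau^2(q-\sigma).
\end{equation}
In particular, $\sigma\ge q$.

The graph $H=G[L]$ is $K_{q+1}[t]$-free, since $u$ would extend a copy of $K_{q+1}[t]$ to a graph containing $K_r^+[t]$. The probability vector $p/\sigma$ has entries $O(1/d)$. Each $v\in L$ has exactly $h_v$ non-neighbors in $L$, counting itself. Using $2p_vp_{v'}\le p_v^2+p_{v'}^2$, we get
\[
 1-\Phi_H(p/\sigma)=\frac1{\sigma^2}\sum_{v\in L}\ \sum_{v'\in L\setminus N(v)}p_vp_{v'}\le\frac1{\sigma^2}\sum_{v\in L}p_v^2h_v\le\frac1\sigma\le\frac1q .
\]
Theorem \ref{thm:weighted}(a) now gives $\sigma=q+o(1)$, and then \eqref{eq:Rs} gives
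\begin{equation}\label{eq:small}
 \Out+\sum_{v\in L}s_v=o(d^3).
\end{equation}

Theorem \ref{thm:weighted}(b) supplies a partition $L=U_1\cup\dots\cup U_q$ with $p(U_i)=1+o(1)$, in which the non-adjacent pairs across the parts have total weight $o(1)$. Every $p_v$ lies between $1/d$ and $1/(\varepsilon_0d)$. Hence $|U_i|=\Omega(d)$, and only $o(d^2)$ pairs across the parts are non-adjacent.

By Markov's inequality, there is a set $L'\subseteq L$ with $|L\setminus L'|=o(d)$ such that, uniformly over $v\in L'$, we have $s_v=o(d^2)$ and $v$ has $o(d)$ non-neighbors in the other parts. For $v\in L'$, it follows that $c_v=\Omega(d)$, $h_v\ge\varepsilon_0d$ and $Q_v=o(d^2)$. By the definition of $Q_v$, this means that
\[
 \varphi_v=1+o(1)\qquad\text{and}\qquad h_v=\tau/q+o(d).
\]
So $p_v=(q+o(1))/\tau$ on $L'$, while $p(L\setminus L')=o(1)$. Comparing with $\sigma=q+o(1)$ and $p(U_i)=1+o(1)$, we obtain
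\begin{equation}\label{eq:sizes}
 \tau=(1+o(1))d,\qquad|U_i|=\Bigl(\frac1q+o(1)\Bigr)d,\qquad\sum_{v\in L'}\varphi_vc_v=\Bigl(1-\frac1q+o(1)\Bigr)d^2 .
\end{equation}

\smallskip
\emph{Step 3. One more part lies outside the neighborhood.}
Let
\[
 Y:=\{v\in V:\ h_v\le d/2\ \text{ and }\ \tfrac12\le\varphi_v\le3\}.
\]
If $v\in Y$, then $\varphi_vc_v\le3d$. If $v\notin Y$, then $\varphi_vc_v\le8\delta_v/d$. This is clear when $h_v>d/2$, and otherwise it follows from \eqref{eq:elem} and $c_v+h_v=d$.

For $v\in L$, we have $q^2\delta_v\le s_v+4q\tau d$. So \eqref{eq:small} gives $\sum_{v\in L\setminus L'}\delta_v=o(d^3)$, and therefore $\sum_{v\in L\setminus L'}\varphi_vc_v=o(d^2)$. Subtracting the contribution of $L$ from $\tau^2=\sum_v\varphi_vc_v$ and using \eqref{eq:sizes}, we find that
\[
 \Bigl(\frac1q+o(1)\Bigr)d^2=\sum_{v\notin L}\varphi_vc_v\le3d\,|Y\setminus L|+\frac{8\,\Out}{q^2d}=3d\,|Y\setminus L|+o(d^2).
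\]
Thus we may choose a set $U_0\subseteq Y\setminus(L\cup\{u\})$ of size $\lceil d/(4q)\rceil$. Let $\mu_0=\sum_{v\in U_0}h_v$ be the number of non-adjacent pairs between $U_0$ and $L$. Every $v\in U_0$ has $\delta_v\ge dh_v/4$, so
\begin{equation}\label{eq:mu0}
 d\mu_0\le\Out=o(d^3).
\end{equation}

\smallskip
\emph{Step 4. Removing the error.}
We use the following embedding fact. Suppose that $r$ disjoint sets have size $\Omega(d)$, and that only $o(d^2)$ pairs across them are non-adjacent. Then they contain $t$-subsets that are completely joined to one another. Indeed, for uniformly random $t$-subsets, the expected number of non-adjacent pairs across them is $o(1)$.

We first claim that
\begin{equation}\label{eq:minmax}
 \max_{x\in L}\ \min_{1\le i\le q}|N(x)\cap U_i|=o(d).
\end{equation}
Otherwise, along a subsequence, the embedding fact applies to the sets $U_0$, $N(x)\cap U_1$, \dots, $N(x)\cap U_q$ for some $x\in L$. Adding the adjacent vertices $u$ and $x$ to the subset chosen from $U_0$ creates a copy of $K_r^+[t]$, a contradiction.

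Define a new partition $L=V_1\cup\dots\cup V_q$ by placing each $x\in L$ in a part $V_i$ for which $|N(x)\cap U_i|$ is smallest. Put $V_0=U_0$. By \eqref{eq:minmax}, every vertex of $L'\cap U_i$ goes to $V_i$, so $|V_i\,\triangle\,U_i|=o(d)$. Hence only $o(d^2)$ pairs across $V_0,\dots,V_q$ are non-adjacent.

For $x\in V_i$ with $i\ge1$, let $\mathrm{in}(x)$ be the number of its neighbors in $V_i$, and let $\mathrm{mis}(x)$ be the number of its non-neighbors in $L\setminus V_i$. By \eqref{eq:minmax}, we have $\mathrm{in}(x)=o(d)$ uniformly. Put
\[
 \nu:=\frac12\sum_{x\in L}\mathrm{in}(x),\qquad\mu:=\frac12\sum_{x\in L}\mathrm{mis}(x).
\]
Let $X$ be the set of vertices $x\in L$ that are non-adjacent to at least a third of some part $V_j$ not containing $x$, where $0\le j\le q$. Counting non-adjacent pairs gives $|X|\cdot d/(12q)\le\mu_0+2\mu$.

Every edge $xx'$ inside a part $V_i$ with $i\ge1$ meets $X$. If not, then $x$ and $x'$ have at least $|V_j|/3$ common neighbors in each $V_j$ with $j\ne i$. The embedding fact, applied to these common neighborhoods and to $V_i\setminus\{x,x'\}$, then produces a copy of $K_r^+[t]$. It follows that
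\begin{equation}\label{eq:nu}
 \nu\le o(d)\,|X|\le o(1)\,(\mu_0+\mu).
\end{equation}

For $x\in V_i$ with $i\ge1$, we have $h_x=|V_i|-\mathrm{in}(x)+\mathrm{mis}(x)$. By \eqref{eq:sizes}, eventually $d^2/(2q^2)\le h_x|V_i|\le d^2$. Hence
\[
 \frac1{h_x}-\frac1{|V_i|}=\frac{\mathrm{in}(x)-\mathrm{mis}(x)}{h_x|V_i|}\le\frac{2q^2\,\mathrm{in}(x)-\mathrm{mis}(x)}{d^2}.
\]
Summing over $x\in L$ and applying \eqref{eq:nu}, we get
\[
 \kappa(u)-q\le\frac{4q^2\nu-2\mu}{d^2}\le o(1)\,\frac{\mu_0}{d^2}.
\]
Finally, \eqref{eq:RCW}, \eqref{eq:sizes} and \eqref{eq:mu0} give $R\ge\Out-o(1)\,d\mu_0\ge\frac12\Out$ eventually, as required.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Let $\tau_0$ be given by Lemma \ref{lem:local}, and put $\lambda_0:=\max\{2\tau_0,\lambda_*(F)\}$. This constant does not depend on $\ell$, because Lemma \ref{lem:local} allows every positive $\varphi$. Apply Proposition \ref{prop:key} with $q=r-1\ge2$. We have $R_u\ge0$ for $u\in U$, and $(q-1)d_ub_u>0$ for $u\notin U$. This proves the inequality.

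\smallskip\noindent\textbf{Equality case.}
If equality holds, then $U=V$ and $R_u=0$ for all $u$. By Lemmas \ref{lem:local} and \ref{lem:rigid}, every component $C$ is complete multipartite, so it has only one positive eigenvalue. Both sides of the inequality are additive over components, so each $C$ attains equality. Hence $\lambda_1(C)\ge\lambda_0$ and $\lambda_1(C)^\ell=(1-\frac1r)w_\ell(C)$. By Theorem \ref{thm:Li}, $C$ is a regular complete $r$-partite graph. The converse was computed in Section \ref{sec:main}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Bollob\'as--Nikiforov inequality for walks}

For $\ell=3$ we need the weighted form of \eqref{eq:BN}. Write $x_+=\max\{x,0\}$.

\begin{theorem}[Coutinho--Liu--Spier--Tang--Zhang \cite{CLSTZ}; see also \cite{ZY}]\label{thm:wBN}
Let $G$ be $K_{r+1}$-free, and let $B$ be a symmetric nonnegative matrix with $B_{uv}=0$ unless $uv\in E(G)$. Then $\lambda_1(B)_+^2+\lambda_2(B)_+^2\le(1-\frac1r)\sum_{u,v}B_{uv}^2$.
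\end{theorem}

We also use the following consequence of the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:w3}
 \sum_ud_u\sqrt{a_2(u)}\le\|a_1\|\,\langle\one,a_2\rangle^{1/2}=w_3(G).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:BN}]
A non-complete graph has $\lambda_2\ge0$ by interlacing, so only positive eigenvalues contribute. The case $\ell=2$ is \eqref{eq:BN}, and the cases $\ell\ge4$ follow from Theorem \ref{thm:main}.

For $\ell=3$, put $D=\diag(a_2^{1/8})$ and $B=DAD$. Let $i\in\{1,2\}$ with $\lambda_i>0$. Let $y$ be a unit vector in the span of the first $i$ eigenvectors of $A$, and put $z=D^{-1}y$. Then $z^\T Bz\ge\lambda_i$. By Jensen's inequality and Lemma \ref{lem:schur}(b),
\[
 \|z\|^2\le\Bigl(\sum_v\frac{y_v^2}{a_2(v)}\Bigr)^{1/4}\le\lambda_i^{-1/2}.
\]
The Courant--Fischer theorem gives $\lambda_i(B)\ge\lambda_i^{3/2}$. By the AM--GM inequality and \eqref{eq:w3}, we have $\sum_{u,v}B_{uv}^2\le\sum_ud_u\sqrt{a_2(u)}\le w_3(G)$. Now apply Theorem \ref{thm:wBN}.
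\end{proof}

\subsection{The \texorpdfstring{$k$}{k}-th eigenvalue and the positive \texorpdfstring{$3$}{3}-energy}

Theorem \ref{thm:main} immediately bounds every positive eigenvalue.

\begin{corollary}
Let $G$ be $K_{r+1}$-free, and let $\ell\ge4$ be an integer. If $\lambda_k>0$, then
\[
 \lambda_k^\ell\le\Bigl(1-\frac1r\Bigr)\frac{w_\ell(G)}k .
\]
For every $k$, equality is attained by $k$ disjoint copies of $K_r[s]$.
\end{corollary}

For $\ell=3$ we have the following bound, which is sharp for triangle-free graphs.

\begin{proposition}\label{prop:three}
For $r\ge2$, every $K_{r+1}$-free graph satisfies $\En_3(G)\le\bigl(1-\frac1{2(r-1)}\bigr)w_3(G)$.
\end{proposition}

\begin{proof}
We have $2\En_3(G)=\tr A^3+\sum_i|\lambda_i|^3$. Tur\'an's theorem, applied in each neighborhood, gives $\tr A^3\le(1-\frac1{r-1})\sum_ud_u^2=(1-\frac1{r-1})w_3(G)$.

Put $S=\diag(\sqrt{a_2})$, and let $y_1,\dots,y_n$ be an orthonormal eigenbasis. By Lemma \ref{lem:schur}(b) and Jensen's inequality, $y_i^\T Sy_i\ge|\lambda_i|$ for every $i$. Hence $\sum_i|\lambda_i|^3\le\tr(SA^2)\le w_3(G)$ by \eqref{eq:w3}. Adding the two bounds completes the proof.
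\end{proof}

\section{Concluding remarks}\label{sec:end}

For triangle-free graphs, the inequality \eqref{eq:main} is now known to hold exactly for the integers $\ell\ge3$. For larger cliques, the first natural case not covered by Theorem \ref{thm:main} is the following.

\begin{problem}
Let $r\ge3$. Does every $K_{r+1}$-free graph satisfy $\En_3(G)\le(1-\frac1r)\sum_vd_v^2$?
\end{problem}

Our argument does not decide this. Lemma \ref{lem:tail} has no analogue for $\ell=3$, since Lemma \ref{lem:schur} requires a nonnegative power of $A$.

Theorem \ref{thm:critical} does not cover $\chi(F)=3$, although Li \cite{Li} treats this case for $\lambda_1$. The reason is that Lemma \ref{lem:local} is false for $q=1$. In a large book, which is $C_5$-free, each vertex $u$ of degree two has large scale and $R_u=2-4\tau_u<0$ when $\varphi=\one$. A proof would have to move reserve from the spine to the pages.

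\begin{problem}
Let $F$ be color-critical with $\chi(F)=3$. Is there $\lambda_0(F)$ such that every $F$-free graph satisfies $\sum_{\lambda_i\ge\lambda_0}\lambda_i^\ell\le\frac12w_\ell(G)$ for all $\ell\ge4$?
\end{problem}

\end{document}
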